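\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Divergent trajectories without height functions]{Hausdorff dimension of divergent trajectories: a proof without height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A17; Secondary 22E40, 37C85}
\keywords{homogeneous dynamics, divergent trajectory, Hausdorff dimension, time reversal}

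\begin{abstract}
Guan and Shi proved that, for every one parameter subgroup acting on a finite volume homogeneous space, the points whose trajectories diverge on average form a set of less than full Hausdorff dimension. We give a short proof of this theorem which needs neither a height function nor a mixing estimate. It rests on the observation that each step of a trajectory far out in the cusp is improbable either for the flow or for its time reversal.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected Lie group $G$, a lattice $\Gamma<G$ and a one parameter subgroup $F=\{f_t:t\in\RR\}$ of $G$, and let $F^+=\{f_t:t\ge0\}$ act on $X=G/\Gamma$ from the left. For $x\in X$ and a compact set $K\subset X$, put
\[
e(x,K)=\limsup_{T\to\infty}\frac1T\,\big|\{t\in[0,T]: f_tx\notin K\}\big|.
\]
The trajectory $F^+x$ is \emph{divergent} if $f_tx\to\infty$ in $X$. It is \emph{divergent on average} if the above proportion tends to $1$ for every compact $K$. In either case $x$ belongs, for every $0<\delta\le1$, to the set
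\[
\D_\delta(F^+,X)=\{x\in X: e(x,K)\ge\delta\ \text{ for all compact } K\subset X\}.
\]
We measure Hausdorff dimension, written $\dim_H$, in the metric that $X$ inherits from a right invariant Riemannian metric on $G$.

Unipotent flows lose no mass at infinity, by the work of Margulis and Dani; see \cite{DM}. Other flows can lose all of it. Cheung \cite{Ch} computed the dimension of the set of points with divergent trajectories for a diagonal flow on $\SL_3(\RR)/\SL_3(\ZZ)$, and conjectured that this set never has full dimension. Upper bounds for divergence on average were obtained by Einsiedler--Kadyrov \cite{EK} for the same flow, by Kadyrov--Pohl \cite{KP} in real rank one, and by Kadyrov--Kleinbock--Lindenstrauss--Margulis \cite{KKLM} for the flows attached to singular matrices. Guan and Shi \cite{GS} then settled the conjecture, for divergence on average and for all $G$, $\Gamma$ and $F$. Their proof establishes a contraction inequality for the Eskin--Margulis height function \cite{EM}, uniformly over a family of conjugates of $F$.

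Among later results, Rodriguez Hertz and Wang \cite{RHW} showed that $\D_\delta(F^+,X)$ has codimension at least $c\delta$ when $G$ is semisimple and $F$ is a diagonalizable subgroup of a simple factor. Kim and Mor \cite{KM} recently derived large deviation estimates for $\RR$-diagonalizable flows from exponential mixing and quantitative nondivergence. Such estimates also lead to dimension bounds for those flows.

The purpose of this paper is to give a short proof of the theorem of Guan and Shi. The argument treats partial escape of mass at no extra cost, so we state it in that form.

\begin{theorem}\label{t-main}
For all $G$, $\Gamma$, $F$ as above and all $0<\delta\le1$,
\[
\dim_H\D_\delta(F^+,X)<\dim X.
\]
In particular, the set of points whose trajectories are divergent on average does not have full Hausdorff dimension.
\end{theorem}

Standard facts on lattices and unipotent flows reduce this, in \S\ref{s-red}, to the following case.

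\begin{theorem}\label{t-special}
The conclusion of Theorem \ref{t-main} holds if $G$ is a center-free semisimple group without compact factors, $\Gamma$ is irreducible, and $\Ad(f_1)$ has an eigenvalue of modulus different from $1$.
\end{theorem}

Here is the idea. The short vectors $v$ with $\exp(v)x=x$ determine a flag of proper subspaces of a simple ideal of the Lie algebra of $G$. Fix a large $t$. When $x$ is far out in the cusp, $f_t$ carries some member $W$ of the flag of $x$ to a member of the flag of $f_tx$. Either $f_t$ does not expand the volume of $W$, or $f_{-t}$ does not expand the volume of $f_tW$. The first event is improbable for the flow, and the second is improbable for the reversed flow. Both flows preserve the same probability measure, so the orbit segments making many steps in the cusp have exponentially small measure. A packing argument then bounds the dimension.

This dichotomy replaces the height function, and with it the arithmeticity theorem and the reduction theory behind its construction. The proof of Theorem \ref{t-special} uses no sublevel estimates for polynomials and no spectral gap. The unipotent part of $F$, which is the main obstacle in \cite{GS}, needs no separate treatment, because we estimate volumes in $X$ instead of covering individual unstable leaves.

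Several ingredients come from earlier work. The reduction in \S\ref{s-red} is adapted from \cite[\S2]{GS}, and the first half of the proof of Lemma \ref{l-expand} is a variant of \cite[Lemma 3.2]{GS}. The commutator argument in Lemma \ref{l-proper} is that of Zassenhaus. Combining it with expansion in the adjoint representation goes back to Kazhdan--Margulis \cite{KaM}, and Gelander--Levit--Margulis \cite{GLM} used this combination to obtain a height function for a specially chosen random walk. Flags of short vectors are a familiar tool in the theory of nondivergence. The comparison of the flow with a random walk along its unstable subgroup appears in \cite{KKLM,GS}, and in \cite{KM} it is combined, as here, with the invariance of the Haar measure. Finally, our dichotomy extends the division of a rank one cusp excursion into an ascending and a descending part, as in \cite{ELMV,EKP}. I have not seen it used in general rank in place of a height function.

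\section{Proof of Theorem \ref{t-main}}\label{s-red}

We deduce Theorem \ref{t-main} from Theorem \ref{t-special} and the three classical facts below, all of which are also used in \cite{GS}. Write $\Lg$ for the Lie algebra of $G$.

\begin{enumerate}
\item[(A)] Let $\mathfrak r$ be the largest amenable ideal of $\Lg$, let $S$ be the identity component of $\mathrm{Aut}(\Lg/\mathfrak r)$, and let $\pi:G\to S$ be the surjection given by the adjoint action. Then $S$ is center-free and semisimple without compact factors, $\pi(\Gamma)$ is a lattice in $S$, and $\Gamma\cap\ker\pi$ is cocompact in $\ker\pi$ \cite[Lemma 6.1]{BQ}.
\item[(B)] Every lattice in such a group $S$ has a finite index subgroup $\prod_{i=1}^l\Gamma_i$, where $S=\prod_{i=1}^lS_i$ is a direct product of connected normal subgroups and $\Gamma_i$ is an irreducible lattice in $S_i$. Irreducibility means that $\Gamma_i$ meets each proper connected normal subgroup of $S_i$ trivially \cite[5.21, 5.22]{Ra}.
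\item[(C)] If $F$ is $\Ad$-unipotent, then for all $x\in X$ and $\varepsilon>0$ there is a compact set $K\subset X$ with $e(x,K)\le\varepsilon$ \cite[Theorem 6.1]{DM}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t-main}]
The set $\D_\delta$ in a finite cover of $X$ is the preimage of the set $\D_\delta$ in $X$, so the two have the same dimension. By (A) and (B) we may therefore assume that $\pi(\Gamma)=\prod_{i=1}^l\Gamma_i$. Put $X_i=S_i/\Gamma_i$, let $\phi_i:X\to X_i$ be the natural submersion, and let $F_i$ be the image of $F$ in $S_i$. By (A), the map $(\phi_1,\dots,\phi_l):X\to\prod_i X_i$ is proper. If $l=0$, then $X$ is compact and $\D_\delta(F^+,X)$ is empty.

Let $l\ge1$. For compact sets $K_i\subset X_i$, the set $K=\bigcap_i\phi_i^{-1}(K_i)$ is compact and $e(x,K)\le\sum_i e(\phi_i(x),K_i)$. Hence
\[
\D_\delta(F^+,X)\subset\bigcup_{i=1}^l\phi_i^{-1}\big(\D_{\delta/l}(F_i^+,X_i)\big).
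\]
A submersion is locally a coordinate projection, and $\dim_H(A\times\RR^n)\le\dim_HA+n$. So it is enough to show that each $\D_{\delta/l}(F_i^+,X_i)$ has dimension less than $\dim X_i$.

Write $F_i=\{\exp(tZ):t\in\RR\}$. If $\ad Z$ has an eigenvalue with nonzero real part, Theorem \ref{t-special} applies. Otherwise the Jordan decomposition of $Z$ gives $\exp(tZ)=c_tu_t$, where $\{c_t\}$ is relatively compact in $S_i$ and $\{u_t\}$ is an $\Ad$-unipotent one parameter subgroup. In this case $\D_{\delta/l}(F_i^+,X_i)$ is empty by (C).
\end{proof}

\section{Preliminaries on linear representations}\label{s-lin}

For the rest of the paper, $G$, $\Gamma$ and $F$ satisfy the assumptions of Theorem \ref{t-special}. We fix a Euclidean norm on $\Lg$ and abbreviate $\Ad(g)v$ to $gv$. Choose a simple ideal $\Lh$ of $\Lg$ on which $f_1$ has an eigenvalue of modulus different from $1$, and let $k=\dim\Lh$. The determinant of $f_1$ on $\Lh$ is $1$, so moduli greater than $1$ and less than $1$ both occur. Thus our assumptions are unchanged when $f_t$ is replaced by $f_{-t}$.

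For a finite dimensional real representation $V$ of $G$, let $V^\lambda$ be the subspace corresponding to the generalized eigenspaces of $f_1$ with eigenvalues of modulus $e^\lambda$. Put
\[
V^+=\bigoplus_{\lambda>0}V^\lambda,\qquad V^{\le0}=\bigoplus_{\lambda\le0}V^\lambda,
\]
and let $\pi_+:V\to V^+$ be the projection along $V^{\le0}$. It commutes with $F$. We have $\Lg^\lambda V^{\lambda'}\subset V^{\lambda+\lambda'}$, and $\|f_{-t}|_{V^+}\|\to0$ as $t\to+\infty$.

Let $G^+=\exp\Lg^+$ be the unstable horospherical subgroup. Fix a compact symmetric neighborhood $B$ of the identity in $G^+$, and let $\mu$ be the Haar measure of $G^+$, restricted to $B$ and normalized to be a probability measure.

A nonzero subspace $W\subset\Lh$ of dimension $j$ is represented by a unit vector $w\in\bigwedge^j\Lh$, unique up to sign. The number $J(g,W)=\|gw\|$ is the factor by which $g\in G$ multiplies volumes in $W$, and
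\begin{equation}\label{e-chain}
J(g'g,W)=J(g',gW)\,J(g,W).
\end{equation}

\begin{lemma}\label{l-expand}
Let $C,\eta>0$. If $t$ is large enough, then every subspace $0\ne W\subsetneq\Lh$ satisfies
\[
\mu\{h\in B: J(f_th,W)\le C\}\le\eta.
\]
\end{lemma}

\begin{proof}
Let $0<j<k$ and $V=\bigwedge^j\Lh$. We first show that
\begin{equation}\label{e-generic}
\pi_+(hw)\ne0\quad\text{for $\mu$-almost every } h
\end{equation}
whenever $w\in V$ represents a subspace $W$. If this fails, then $G^+w\subset V^{\le0}$ by analyticity. The space $V^{\le0}$ is stable under $\Lg^{\le0}$, and $\exp(\Lg^{\le0})G^+$ is a neighborhood of the identity in $G$. By analyticity again, the span $V'$ of $Gw$ lies in $V^{\le0}$. As $G$ is connected and semisimple, $f_1$ has determinant $1$ on $V'$, which forces $V'\subset V^0$. Therefore $\Lh^+V'\subset V'\cap V^+=0$. The annihilator of $V'$ in $\Lh$ is an ideal containing $\Lh^+\neq0$, so it is all of $\Lh$. Then $\Lh$ annihilates $w$, and $W$ is a nonzero proper ideal of the simple algebra $\Lh$. This contradiction proves \eqref{e-generic}.

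Now suppose that the lemma fails for a sequence $t_n\to+\infty$ and subspaces $W_n$. Passing to a subsequence, we may assume that all $W_n$ have the same dimension $j$ and that their unit vectors $w_n$ converge to a vector $w$, which again represents a subspace of dimension $j$. By \eqref{e-generic}, for almost every $h$ the vectors $\pi_+(hw_n)$ have a nonzero limit. Hence $\pi_+(f_{t_n}hw_n)=f_{t_n}\pi_+(hw_n)\to\infty$, and so $J(f_{t_n}h,W_n)\to\infty$. By dominated convergence $\mu\{h:J(f_{t_n}h,W_n)\le C\}\to0$, a contradiction.
\end{proof}

\section{The flag of short vectors}\label{s-flag}

Let $p:\Lg\to\Lh$ be the projection along the other simple ideals. It commutes with the action of $G$. Since $G$ is center-free, the kernel of its action on $\Lh$ is the product of the other simple factors. Irreducibility therefore gives:
\begin{equation}\label{e-irr}
\text{the stabilizer of each $x\in X$ acts faithfully on $\Lh$.}
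\end{equation}

The map $c(v,w)=\log(e^ve^we^{-v}e^{-w})$ is smooth near the origin of $\Lg\times\Lg$ and vanishes when $v=0$ or $w=0$, so $\|c(v,w)\|=O(\|v\|\|w\|)$. Hence we can fix $r_0>0$ such that $\exp$ is injective on the ball of radius $2r_0$ and
\begin{equation}\label{e-comm}
\|c(v,w)\|\le\tfrac12\|v\|,\quad\|\Ad(e^v)w\|<2r_0\qquad\text{if }\|v\|,\|w\|<r_0.
\end{equation}
For $x\in X$ and $0<r\le r_0$ define
\[
\Lambda_r(x)=\{v\in\Lg:\|v\|<r,\ e^vx=x\},\qquad W_r(x)=\operatorname{span}p(\Lambda_r(x)).
\]
The set $\Lambda_r(x)$ is finite, because the stabilizer of $x$ is discrete. The \emph{flag} of $x$, denoted by $\cW(x)$, is the set of nonzero subspaces among the $W_r(x)$, $0<r\le r_0$. These subspaces are nested, so $|\cW(x)|\le k$.\footnote{Locally in $x$, the set $\Lambda_r(x)$ consists of those values of finitely many continuous $\Lg$-valued functions which have norm less than $r$. Thus $x\mapsto W_r(x)$ is Borel. Rational values of $r$ already produce all of $\cW(x)$, so the sets and events considered below are Borel.}

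\begin{lemma}\label{l-proper}
Let $0<r\le r_0$.
\begin{enumerate}
\item $W_r(x)\ne\Lh$ for every $x\in X$.
\item The set $\{x\in X:W_r(x)=0\}$ is relatively compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\Lambda_r(x)\neq\{0\}$. Let $v$ be a shortest nonzero element of $\Lambda_r(x)$ and put $\gamma=e^v\ne1$. For any $w\in\Lambda_r(x)$, the vector $c(v,w)$ lies in $\Lambda_r(x)$ and is shorter than $v$, by \eqref{e-comm}. So it is zero, that is, $\gamma e^w\gamma^{-1}=e^w$. The injectivity of $\exp$ gives $\gamma w=w$. Thus $\gamma$ fixes $W_r(x)$ pointwise, whereas by \eqref{e-irr} it does not fix $\Lh$ pointwise.

(2) If $W_r(x)=0$ and $v\in\Lambda_r(x)$, then $e^v$ acts trivially on $\Lh$, so $v=0$ by \eqref{e-irr}. Hence the injectivity radius is bounded below on the set in question. Small balls of a given radius around its points all have the same positive volume, and $X$ has finite volume, so the set is totally bounded. As $X$ is complete, it is relatively compact.
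\end{proof}

The flag is not equivariant, since $G$ distorts lengths. However, far out in the cusp one of its members is equivariant under any prescribed compact set.

\begin{lemma}\label{l-gap}
For every compact set $Q\subset G$ there are a compact set $K\subset X$ and a Borel map $x\mapsto W(x)\in\cW(x)$ on $X\smallsetminus K$ such that
\[
qW(x)\in\cW(qx)\qquad\text{for all } x\notin K\text{ and } q\in Q.
\]
\end{lemma}

\begin{proof}
Choose $R\ge1$ with $\|\Ad(q^{\pm1})\|\le R$ for all $q\in Q$, and put $r_j=R^{-2j}r_0$. For $q\in Q$ and $j\ge1$ we have $q\Lambda_{r_j}(x)\subset\Lambda_{Rr_j}(qx)\subset q\Lambda_{r_{j-1}}(x)$, and hence
\begin{equation}\label{e-sandwich}
qW_{r_j}(x)\subset W_{Rr_j}(qx)\subset qW_{r_{j-1}}(x).
\end{equation}
By Lemma \ref{l-proper}, for $x$ outside a compact set $K$ the $k+1$ nested spaces $W_{r_0}(x)\supset\dots\supset W_{r_k}(x)$ all have dimension between $1$ and $k-1$. So there is a least $j\ge1$ with $W_{r_j}(x)=W_{r_{j-1}}(x)$. Let $W(x)$ be this space. Then \eqref{e-sandwich} gives $qW(x)=W_{Rr_j}(qx)\in\cW(qx)$.
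\end{proof}

\section{Application of the expansion property}\label{s-measure}

Let $m$ be the $G$-invariant probability measure on $X$. The following estimate is the heart of the proof.

\begin{prop}\label{p-main}
For every $0<\varepsilon<1$ there are $t>0$ and a compact set $K\subset X$ such that, for all finite sets $I\subset\ZZ$,
\[
m\{x\in X: f_{nt}x\notin K\text{ for all } n\in I\}\le\varepsilon^{|I|}.
\]
\end{prop}

We first bound the steps which fail to expand a member of the flag. The next lemma applies in both directions of time.

\begin{lemma}\label{l-walk}
For every $\eta>0$ there are a compact set $\Omega\subset G$ and $t_0>0$ with the following property. Let $g=f_t$ with $|t|\ge t_0$. Let $E\subset X$ be a Borel set such that each $x\in E$ admits a nonzero subspace $W\subset\Lh$ with
\begin{equation}\label{e-bad}
J(g,W)\le1\qquad\text{and}\qquad bW\in\cW(bx)\ \text{ for all } b\in\Omega.
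\end{equation}
Then $m\big(\bigcap_{n\in I}g^{-n}E\big)\le\eta^{|I|}$ for all finite sets $I\subset\ZZ$.
\end{lemma}

\begin{proof}
It suffices to treat $t>0$. Indeed, the same argument then applies to the reversed flow, and we can take the union of the two sets $\Omega$ and the larger of the two numbers $t_0$.

Let $\Omega=BB$, a compact symmetric subset of $G^+$ containing the identity. Let $C$ be an upper bound for $J(b,W)$ over all $b\in\Omega$ and all nonzero $W\subset\Lh$. Note that $C$ does not depend on $t$. Conjugation by $f_{-t}$ contracts $G^+$, so by Lemma \ref{l-expand} there is $t_0$ such that for $t\ge t_0$ we have $g^{-1}\Omega g\subset B$ and
\begin{equation}\label{e-rare}
\mu\{h: J(gh,W)\le C^2\}\le\eta/k\qquad\text{for all } 0\ne W\subsetneq\Lh.
\end{equation}

Since $m$ is invariant, we may assume that $I\subset\{0,\dots,N-1\}$ for some $N$. Choose $x_0,h_0,\dots,h_{N-1}$ independently at random, $x_0$ with law $m$ and each $h_n$ with law $\mu$. Put
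\[
x_{n+1}=gh_nx_n\quad(0\le n<N),\qquad y=g^{-N}x_N.
\]
By invariance, $y$ has law $m$. Its orbit shadows the random walk. To see this, define $b_N=1$ and $b_n=g^{-1}b_{n+1}gh_n$ for $0\le n<N$. Downward induction on $n$ gives
\[
b_n\in\Omega\qquad\text{and}\qquad g^ny=b_nx_n\qquad(0\le n\le N).
\]

Suppose that $n<N$ and $g^ny\in E$, and let $W$ be as in \eqref{e-bad} for this point. Then $W'=b_n^{-1}W$ belongs to $\cW(x_n)$. Since $gh_n=b_{n+1}^{-1}gb_n$, the identity \eqref{e-chain} yields
\[
J(gh_n,W')=J(b_{n+1}^{-1},gW)\,J(g,W)\,J(b_n,W')\le C^2.
\]
Thus $g^ny\in E$ implies the event
\[
A_n=\{J(gh_n,W')\le C^2\text{ for some } W'\in\cW(x_n)\}.
\]
This event depends only on $x_0,h_0,\dots,h_n$. The flag $\cW(x_n)$ is determined by $x_0,h_0,\dots,h_{n-1}$, and by Lemma \ref{l-proper} it consists of at most $k$ nonzero proper subspaces. By \eqref{e-rare}, the conditional probability of $A_n$ given $x_0,h_0,\dots,h_{n-1}$ is at most $\eta$. Conditioning successively, we obtain
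\[
m\Big(\bigcap_{n\in I}g^{-n}E\Big)=\mathbb P\big(g^ny\in E\text{ for all } n\in I\big)\le\mathbb P\Big(\bigcap_{n\in I}A_n\Big)\le\eta^{|I|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-main}]
Take $\Omega$ and $t_0$ from Lemma \ref{l-walk} with $\eta=\varepsilon^2/4$, and let $t=t_0$ and $g=f_t$. Take $K$ and $W(x)$ from Lemma \ref{l-gap} with $Q=\Omega\cup\Omega g$. We split $X\smallsetminus K$ into
\[
E_1=\{x\notin K:J(g,W(x))\le1\},\qquad E_2=\{x\notin K:J(g,W(x))>1\}.
\]
The set $E_1$ satisfies the hypothesis of Lemma \ref{l-walk} for $g$. The set $gE_2$ satisfies it for $g^{-1}$. Indeed, for $x\in E_2$ the subspace $gW(x)$ serves for the point $gx$, because
\[
J(g^{-1},gW(x))=J(g,W(x))^{-1}<1
\]
and $bgW(x)\in\cW(bgx)$ for all $b\in\Omega$.

Given a finite set $I'\subset\ZZ$, apply the lemma to $(g,E_1,I')$ and to $(g^{-1},gE_2,-I')$. Since $m$ is $g$-invariant, this gives
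\[
m\Big(\bigcap_{n\in I'}g^{-n}E_i\Big)\le\eta^{|I'|}\qquad(i=1,2).
\]
If $g^nx\notin K$ for all $n\in I$, then there is a partition $I=I_1\sqcup I_2$ with $g^nx\in E_i$ for $n\in I_i$. There are $2^{|I|}$ partitions, and in each of them one part has at least $|I|/2$ elements. So the set of such $x$ has measure at most $2^{|I|}\eta^{|I|/2}=\varepsilon^{|I|}$.
\end{proof}

\section{Upper bound for the Hausdorff dimension}\label{s-dim}

It remains to convert the measure estimate into a covering estimate. Let $d=\dim X$.

\begin{proof}[Proof of Theorem \ref{t-special}]
Take $t$ and $K$ from Proposition \ref{p-main} with $\varepsilon=4^{-2/\delta}$, and put $g=f_t$. Let $K'$ be the closed $1$-neighborhood of $K$, which is compact. Define
\[
Z_N=\big\{x\in X: g^nx\notin K\text{ for at least $\delta N/2$ integers } n\in[0,N)\big\},
\]
and define $Z_N'$ in the same way with $K'$ in place of $K$. Summing the bound of Proposition \ref{p-main} over the possible sets of times, we get
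\begin{equation}\label{e-ZN}
m(Z_N)\le2^N\varepsilon^{\delta N/2}=2^{-N}.
\end{equation}

Every point of $\D_\delta(F^+,X)$ lies in infinitely many of the sets $Z_N'$. Indeed, the compact set $K''=\bigcup_{0\le s\le t}f_sK'$ contains $f_sx$ for $nt\le s\le(n+1)t$ whenever $g^nx\in K'$. So if $x\notin Z_N'$ for all large $N$, then $e(x,K'')\le\delta/2$.

The map $g:X\to X$ is Lipschitz with constant $L=\max(2,\|\Ad(g)\|)$. Hence the open ball of radius $L^{-N}$ around any point of $Z_N'$ is contained in $Z_N$. Fix a compact set $Y\subset X$, and $c>0$ such that balls of radius $\rho\le1$ centered in $Y$ have measure at least $c\rho^d$. Take a maximal $2L^{-N}$-separated subset of $Y\cap Z_N'$. The open balls of radius $L^{-N}$ around its points are disjoint and lie in $Z_N$, so by \eqref{e-ZN} there are at most $c^{-1}2^{-N}L^{dN}$ of them. The balls with the same centers and radius $2L^{-N}$ cover $Y\cap Z_N'$.

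For every $M$, these covers with $N\ge M$ together cover $Y\cap\D_\delta(F^+,X)$. The $s$-dimensional Hausdorff measure of this set is therefore at most
\[
\lim_{M\to\infty}\sum_{N\ge M}c^{-1}2^{-N}L^{dN}\,(4L^{-N})^s,
\]
which is zero when $s>d-\log2/\log L$. Since $L$ does not depend on $Y$ and $X$ is a countable union of compact sets,
\[
\dim_H\D_\delta(F^+,X)\le d-\frac{\log2}{\log L}<d.\qedhere
\]
\end{proof}

\begin{remark}
The time $t$, and hence $L$, comes from the compactness argument in Lemma \ref{l-expand}. So the proof as written gives no numerical value for the codimension, whereas the methods of \cite{KKLM,GS} do. On the other hand, $t$ depends only on $G$, $F$ and $\delta$, since the lattice enters only through the set $K$. The bound obtained in Theorem \ref{t-special} is therefore the same for all irreducible lattices of $G$.
\end{remark}

\end{document}
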